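\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Str}{\mathcal{O}}
\newcommand{\Orb}{\mathbb{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\param}{\mathfrak{P}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gr}{\operatorname{gr}}
\numberwithin{equation}{section}
\title[Flat deformations of terminal symplectic singularities]{Flat deformations of terminal symplectic singularities and smoothings of nilpotent orbit closures}
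\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We study flat deformations of terminal symplectic singularities that are not assumed to be Poisson. For conical singularities of weight one, isolated or not, we prove that every filtered commutative deformation is Poisson and that the $\Q$-factorial ones cannot be smoothed. This solves the local form of a problem of Namikawa in weight one. We deduce that a normalized nilpotent orbit closure with terminal singularities is smoothable if and only if it has a symplectic resolution. In contrast, we show that Namikawa's local triviality theorem fails for flat deformations of germs, even topologically: a factorial isolated symplectic singularity of weight two deforms to the cone over the del Pezzo threefold of degree seven.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Flat deformations}\label{SS_intro_flat}
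We work over $\C$. Let $A=\bigoplus_{i\geqslant 0}A_i$ be a finitely generated commutative algebra with $A_0=\C$. We call such an algebra {\it positively graded}. Set $X:=\Spec(A)$ and write $0\in X$ for the vertex.

Two kinds of deformations will appear. A {\it filtered deformation} of $A$ is a commutative $\Z_{\geqslant 0}$-filtered algebra with an identification of its associated graded algebra with $A$. The second kind makes no reference to the grading.

\begin{defi}
Let $x$ be a point of a variety $X$. A {\it deformation of the germ} $(X,x)$ consists of a complete Noetherian local $\C$-algebra $R$, a nonzerodivisor $t\in R$, and an isomorphism $R/tR\cong\widehat{\Str}_{X,x}$. It is a {\it smoothing} if the ring $R[t^{-1}]$ is regular. The germ is {\it smoothable} if it has a smoothing.
\end{defi}

A flat one-parameter family, algebraic or analytic, with special fiber $X$ and smooth general fiber gives a smoothing by completion at $x$. So the obstructions found below apply to all such families.

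\subsection{Namikawa's problem}
A normal variety has {\it symplectic singularities}, \cite{Be}, if its smooth locus carries a symplectic form that extends to a regular $2$-form on a resolution. These singularities are terminal exactly when the singular locus has codimension at least $4$, \cite{N1}. Symplectic resolutions are assumed to be projective in this paper.

In \cite{N2}, Namikawa considered the problem of whether a singular $\Q$-factorial terminal symplectic variety can be smoothed. For projective varieties he proved that all flat deformations are locally trivial, so the answer is negative. For affine varieties he proved analogous statements about {\it Poisson} deformations. They are locally trivial in the $\Q$-factorial terminal conical case, \cite{N3}, and a conical symplectic singularity has a Poisson smoothing if and only if it has a symplectic resolution, \cite[Corollary 5.6]{N4}. See \cite[Section 1.4]{Fu2} for a survey of the earlier of these results.

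A flat deformation of a germ need not carry a Poisson bracket, and need not come from a projective family. So these theorems leave the following questions open.
\begin{itemize}
\item[(Q1)] Is every flat deformation of a $\Q$-factorial terminal symplectic singularity locally trivial, at least topologically?
\item[(Q2)] Is such a singularity always non-smoothable?
\item[(Q3)] Does a smoothable terminal symplectic singularity have a symplectic resolution?
\end{itemize}

The answers known to us concern special cases. Quotient singularities that are smooth in codimension $2$ are rigid, \cite{Sch}, and so are the closures of the minimal nilpotent orbits outside of type $A$, \cite{Sv}. For an isolated conical singularity one can use Pinkham's theory, \cite{Pi}, together with vanishing theorems on the projectivization. Non-Poisson deformations do exist: van Coevering, \cite{vC}, found deformations of the cones over toric $3$-Sasakian manifolds that preserve the cone structure. In the non-isolated case the projectivization is singular, and the space $T^1$ of first order deformations is often infinite dimensional.

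\subsection{Singularities of weight one}
A symplectic singularity $X=\Spec(A)$ is {\it conical of weight $d>0$} if $A$ is positively graded and the Poisson bracket has degree $-d$. Every symplectic singularity is formally isomorphic to a conical one, \cite{XZ}. Gradings of weight one exist on the normalizations of nilpotent orbit closures, on the nilpotent Slodowy varieties of even nilpotent elements, and on the affine quiver varieties of quivers without edge loops.

Suppose that $X$ is terminal and conical. Its universal Poisson deformation has base $\param:=H^2(X^{reg},\C)$. We write $X_\lambda$ for the fiber over $\lambda\in\param$. Our first result, Theorem \ref{Thm:T1}, says that $T^1$ vanishes in degrees below $-d$ and equals $\param$ in degree $-d$. For $d=1$ it has the following consequences.
\begin{itemize}
\item Every filtered deformation of $A$ is isomorphic to $\C[X_\lambda]$ for a unique $\lambda$ (Corollary \ref{Cor:filtered}). Thus the Poisson hypothesis in Namikawa's classification can be dropped.
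\item If $X$ is $\Q$-factorial and is not a point, then $(X,0)$ is not smoothable (Theorem \ref{Thm:vertex}). This answers (Q2) in weight one.
\item If $X=\Spec(\C[\Orb])$ for a nilpotent orbit $\Orb$, then $(X,0)$ is smoothable if and only if $X$ has a symplectic resolution (Theorem \ref{Thm:orbits}). This answers (Q3) for nilpotent orbits.
\end{itemize}

\subsection{A singularity of weight two}
For $d=2$, Theorem \ref{Thm:T1} leaves room for deformations of degree $-1$, and they do occur. In Theorem \ref{Thm:example} we deform the factorial isolated symplectic singularity $\mathcal{Y}(5)$ of \cite{BBFJLS} to a toric singularity that is not symplectic and whose link has a different second Betti number. So the answer to (Q1) is negative.

This deformation is not a smoothing. We do not settle (Q2) for singularities that have no grading of weight one, nor (Q3) in general.

\subsection{Content of the paper}
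Section \ref{S_prelim} recalls what we need about symplectic singularities and graded deformations. In Section \ref{S_T1} we bound the low degree part of $T^1$ and classify the graded deformations in weight one. In Section \ref{S_vertex} we treat arbitrary deformations of the vertex. Since no finite dimensional versal deformation is available, we normalize the equations by an iterative procedure and then rescale them. Section \ref{S_orbits} applies this to nilpotent orbits. Section \ref{S_example} contains the example of weight two.

\section{Symplectic singularities and graded deformations}\label{S_prelim}

\subsection{Differential forms}
Let $X=\Spec(A)$ be a conical symplectic singularity of weight $d$ and dimension $2n$. Set $U:=X^{reg}$ and let $\omega$ be the symplectic form on $U$. It has degree $d$. The cohomology groups of $\C^\times$-equivariant sheaves on $U$ are graded, and a subscript denotes the graded component.

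The variety $X$ has rational Gorenstein singularities, \cite{Be}, and $\omega^n$ generates its canonical module. Hence
\begin{equation}\label{eq:a_inv}
\Ext^{2n}_A(\C,A)\text{ is one-dimensional and lies in degree }-nd.
\end{equation}

\begin{Lem}\label{Lem:forms}
We have $H^0(U,\Omega^p)_k=0$ for $p>0$ and $k\leqslant 0$.
\end{Lem}
\begin{proof}
By \cite{Ke}, reflexive differential forms can be pulled back along arbitrary morphisms of klt varieties, functorially and compatibly with the usual pullback. Apply this to the action map $\C\times X\rightarrow X$ and a $p$-form $\eta$ of degree $k$. We get a regular form on $\C\times U$ whose restriction to $\{s\}\times U$ is $s^k\eta$ for $s\neq 0$. If $k<0$, this forces $\eta=0$. If $k=0$, the restriction to $\{0\}\times U$ is still $\eta$. It is also a pullback under a constant map, so it vanishes.
\end{proof}

\subsection{Poisson deformations}\label{SS_Poisson}
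Suppose that $X$ is terminal, and set $\param:=H^2(U,\C)$. Grade $\C[\param]$ by placing $\param^*$ in degree $d$. We use two known facts.
\begin{itemize}
\item[(P1)] There is a graded flat Poisson deformation $X_\param\rightarrow\param$ of $X$ such that every graded flat Poisson deformation over a positively graded algebra $B$ is the pullback of $X_\param$ under a unique graded homomorphism $\C[\param]\rightarrow B$.
\item[(P2)] If $X$ is $\Q$-factorial, then $\param=0$.
\end{itemize}
The first is due to Namikawa, \cite{N4,N5}. For this formulation see \cite[Lemma 2.8, Proposition 2.12, Corollary 2.13]{Lo}. The Weyl group appearing there is trivial because $X$ has no leaves of codimension $2$. For (P2), one has $\operatorname{Pic}(U)\otimes\C\cong H^2(U,\C)$, see \cite[Section 4.4]{LMM}. The group $\operatorname{Pic}(U)$ is torsion because $X$ is $\Q$-factorial and $\operatorname{Pic}(X)=0$.

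\subsection{The module $T^1$}\label{SS_T1}
Let $A$ be any positively graded domain. Write $A=S/I$, where $S=\C[x_1,\ldots,x_r]$ with $\deg x_j=w_j>0$, and $I$ is generated by homogeneous polynomials $f_1,\ldots,f_s$ of degrees $\delta_1,\ldots,\delta_s$. We have the graded module
$$T^1:=\operatorname{coker}\left(\operatorname{Der}(S,A)\rightarrow\Hom_A(I/I^2,A)\right).$$
Suppose that $X=\Spec(A)$ is normal, with smooth locus $U$. Both modules in the parentheses are reflexive, so they coincide with their sections over $U$. The normal bundle sequence of $U$ then gives a graded embedding
\begin{equation}\label{eq:T1_embed}
T^1\hookrightarrow H^1(U,T_U),
\end{equation}
as in \cite{Sch}.

Let $t$ be a variable of degree $\tau\in\Q_{>0}$. A {\it graded deformation} of $A$ over $\C[t]$ is a finitely generated nonnegatively graded flat $\C[t]$-algebra $\A$ with a graded isomorphism $\A/t\A\cong A$. It is {\it trivial} if it is isomorphic to $A[t]$ as a graded deformation. We need the graded form of a standard fact, see \cite[Section 10]{Ha} and \cite{Pi}.
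\begin{itemize}
\item[(D)] Suppose that two graded deformations are identified modulo $t^j$, where $j\geqslant 1$. Their difference modulo $t^{j+1}$ is an element of $T^1_{-j\tau}$. It vanishes if and only if the identification lifts modulo $t^{j+1}$.
\end{itemize}
Here $T^1_k=0$ for $k\notin\Z$. A compatible system of identifications modulo all powers of $t$ is an isomorphism, since each graded component is unaffected by reduction modulo a large power of $t$.

\section{Deformations of negative degree}\label{S_T1}

\subsection{Main result}
Let $X$ be a terminal conical symplectic singularity of weight $d$. Forgetting the bracket on $X_\param$, we get the Kodaira-Spencer map $\kappa:\param\rightarrow T^1_{-d}$.

\begin{Thm}\label{Thm:T1}
We have $T^1_k=0$ for $k<-d$, and $\kappa$ is an isomorphism.
\end{Thm}

The proof is given in Section \ref{SS_T1_proof}.

\subsection{A vanishing theorem}
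The next proposition does not involve a symplectic form. It is a graded variant of the fact that Hodge theory and vanishing theorems survive in low degrees when a subset of high codimension is removed, see \cite{Oh,Ar}.

\begin{Prop}\label{Prop:vanish}
Let $A$ be a positively graded Cohen-Macaulay algebra and $X=\Spec(A)$. Let $\Sigma\subset X$ be a closed $\C^\times$-stable subset of codimension at least $4$ that contains $0$. Suppose that $U:=X\setminus\Sigma$ is smooth. Then
\begin{enumerate}
\item $H^1(U,\Omega^1)_k=0$ for $k<0$,
\item the de Rham differential $H^1(U,\Omega^1)_0\rightarrow H^1(U,\Omega^2)_0$ is zero.
\end{enumerate}
\end{Prop}
\begin{proof}
By Serre's criterion, $X$ is normal. Since $A$ is Cohen-Macaulay,
\begin{equation}\label{eq:H1O}
H^1(U,\Str)=H^2_\Sigma(X,\Str)=0.
\end{equation}
We argue by induction on $\dim X$.

{\it Step 1}. Let $\dim X=4$, so that $\Sigma=\{0\}$. After rescaling the grading, $\C^\times$ acts faithfully. Then $Z:=U/\C^\times$ is a compact K\"ahler orbifold of dimension $3$ with a positive orbifold line bundle $\Str(1)$. The equivariant bundle $\Omega^1_U$ descends to a bundle $\mathcal{E}$ on $Z$, and $H^1(U,\Omega^1)_k=H^1(Z,\mathcal{E}(k))$. Contraction with the Euler vector field gives an exact sequence
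$$0\rightarrow\Omega^1_Z\rightarrow\mathcal{E}\rightarrow\Str_Z\rightarrow 0.$$
By (\ref{eq:H1O}), the map $H^1(Z,\Omega^1_Z(k))\rightarrow H^1(U,\Omega^1)_k$ is surjective for all $k$.

Harmonic theory holds on compact orbifolds, \cite{Ba1,Ba2}. Hence so do the Akizuki-Nakano theorem and the degeneration of the Hodge to de Rham spectral sequence. The former gives $H^1(Z,\Omega^1_Z(k))=0$ for $k<0$, because $1+1<\dim Z$. This proves (1). By the latter, the de Rham differential vanishes on $H^1(Z,\Omega^1_Z)$. This proves (2).

{\it Step 2}. Let $\dim X>4$. The sheaves $\Omega^p_U$ are locally free and $\operatorname{codim}\Sigma\geqslant 3$. By Grothendieck's finiteness theorem, \cite[Expos\'e VIII]{SGA2}, the $A$-modules $H^1(U,\Omega^p)$ are finitely generated. So we can choose a positive common multiple $N$ of the degrees of the generators of $A$ such that
\begin{equation}\label{eq:N}
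H^1(U,\Omega^p)_k=0\quad\text{for }k\leqslant -N,\ p=1,2.
\end{equation}
The only common zero of the elements of $A_N$ is the vertex. Take a general $f\in A_N$ and let $X',\Sigma',U'$ be its zero loci in $X,\Sigma,U$. The scheme $X'$ is Cohen-Macaulay, and $U'$ is smooth by the Bertini theorem. If $\dim\Sigma>0$, then $\dim\Sigma'=\dim\Sigma-1$. Otherwise $\Sigma'=\{0\}$. In both cases $\Sigma'$ has codimension at least $4$ in $X'$. So the proposition and (\ref{eq:H1O}) hold for $U'$.

{\it Step 3}. It remains to show that the restriction $H^1(U,\Omega^p)_k\rightarrow H^1(U',\Omega^p)_k$ is injective for $k\leqslant 0$ and $p=1,2$. Consider the exact sequences
$$0\rightarrow\Omega^p_U\xrightarrow{f}\Omega^p_U\rightarrow\Omega^p_U|_{U'}\rightarrow 0,\qquad
0\rightarrow\Omega^{p-1}_{U'}\xrightarrow{df\wedge}\Omega^p_U|_{U'}\rightarrow\Omega^p_{U'}\rightarrow 0.$$
They present the restriction as a composition of two maps, whose kernels are quotients of $H^1(U,\Omega^p)_{k-N}$ and $H^1(U',\Omega^{p-1})_{k-N}$. The first group vanishes by (\ref{eq:N}). The second vanishes by (\ref{eq:H1O}) for $U'$ if $p=1$, and by (1) for $U'$ if $p=2$.
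\end{proof}

\subsection{Proof of Theorem \ref{Thm:T1}}\label{SS_T1_proof}
If $X$ is smooth, then it is an affine space and $T^1=\param=0$. Otherwise, Proposition \ref{Prop:vanish} applies to $U=X^{reg}$.

{\it Step 1}. We claim that $\dim H^1(U,\Omega^1)_0\leqslant\dim\param$. The degree zero part of the Hodge to de Rham spectral sequence of $U$ reads
$$E_1^{p,q}=H^q(U,\Omega^p)_0\Rightarrow H^{p+q}(U,\C).$$
Nothing maps to $E^{1,1}$, because $E_1^{0,1}=0$ by (\ref{eq:H1O}). The first differential out of $E^{1,1}$ vanishes by (2) of Proposition \ref{Prop:vanish}. The second takes values in $E_2^{3,0}$, which is zero by Lemma \ref{Lem:forms}. So $E_1^{1,1}=E_\infty^{1,1}$ is a subquotient of $H^2(U,\C)=\param$.

{\it Step 2}. The form $\omega$ identifies $T_U$ with $\Omega^1_U$ and raises degrees by $d$. Thus (\ref{eq:T1_embed}) embeds $T^1_k$ into $H^1(U,\Omega^1)_{k+d}$. By (1) of Proposition \ref{Prop:vanish}, $T^1_k=0$ for $k<-d$. By Step 1, $\dim T^1_{-d}\leqslant\dim\param$.

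{\it Step 3}. It remains to check that $\kappa$ is injective. Suppose that $\kappa(\lambda)=0$. Pull $X_\param$ back to $\C[t]/(t^2)$, where $\deg t=d$, along $t\mapsto t\lambda$. As a graded deformation, the result is $A[t]/(t^2)$. Its bracket has the form $\{\cdot,\cdot\}+t\beta$, where $\beta$ is a skew-symmetric biderivation of $A$ of degree $-2d$. Using $\omega$, we turn $\beta|_U$ into a $2$-form of degree $0$. By Lemma \ref{Lem:forms}, $\beta=0$. So the pullback is trivial as a Poisson deformation, and the uniqueness in (P1) gives $\lambda=0$.\qed

\subsection{Graded deformations in weight one}
Now suppose that $d=1$.

\begin{Prop}\label{Prop:graded}
Let $\A$ be a nontrivial graded deformation of $A$ over $\C[t]$, where $\deg t=\tau$. Then $\tau=1/m$ for a positive integer $m$, and $\A$ is the pullback of $X_\param$ along $t\mapsto t^m\lambda$ for some $\lambda\neq 0$.
\end{Prop}
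\begin{proof}
By Theorem \ref{Thm:T1}, $T^1_{-j\tau}=0$ for every positive integer $j$ with $j\tau\neq 1$. If $1/\tau$ is not an integer, then $\A$ is trivial by (D). So $\tau=1/m$, and $\A$ can be trivialized modulo $t^m$. Its difference from the trivial deformation modulo $t^{m+1}$ lies in $T^1_{-1}$, hence equals $\kappa(\lambda)$ for some $\lambda$. The pullback along $t\mapsto t^m\lambda$ has the same difference. So it is isomorphic to $\A$ modulo $t^{m+1}$, and by (D) this isomorphism lifts to all orders. Since $\A$ is nontrivial, $\lambda\neq 0$.
\end{proof}

\begin{Cor}\label{Cor:filtered}
Let $X$ be a terminal conical symplectic singularity of weight one. Every filtered deformation of $\C[X]$ is isomorphic to $\C[X_\lambda]$ for a unique $\lambda\in\param$.
\end{Cor}
\begin{proof}
The Rees construction identifies filtered deformations with graded deformations having $\tau=1$. So $\lambda$ exists by Proposition \ref{Prop:graded}. It is unique because $\kappa(\lambda)$ is the class of the Rees algebra modulo $t^2$.
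\end{proof}

\section{Deformations of the vertex}\label{S_vertex}

\subsection{Presentations and slopes}
For now, $A=S/(f_1,\ldots,f_s)$ is any positively graded domain, with the notation of Section \ref{SS_T1}. Set $D:=\dim A$. For a monomial $x^a$ we write $|a|:=\sum_j a_jw_j$.

Let $R$ be a deformation of the germ $(X,0)$. A {\it presentation} of $R$ is a pair $(\varphi,F)$ of the following kind.
\begin{itemize}
\item $\varphi:\C[[x,t]]\rightarrow R$ is a continuous $\C[[t]]$-algebra homomorphism lifting $\C[[x]]\rightarrow\widehat{\Str}_{X,0}$.
\item $F=(F_1,\ldots,F_s)$ consists of elements of $\ker\varphi$ with $F_i\equiv f_i\bmod t$.
\end{itemize}
Presentations exist. The map $\varphi$ is surjective. The $F_i$ generate its kernel, by the Nakayama lemma and because $t$ is a nonzerodivisor in $R$.

\begin{defi}
The {\it slope} of $(\varphi,F)$ is the maximum of the numbers $(\delta_i-|a|)/b$, taken over all $i$ and all monomials $x^at^b$ that occur in $F_i$ and satisfy $|a|<\delta_i$. If there are no such monomials, the slope is $0$. We say that $R$ is {\it nonnegative} if it has a presentation of slope $0$.
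\end{defi}

These numbers lie in the set
\begin{equation}\label{eq:slopes}
\{k/b\mid k,b\in\Z_{>0},\ k\leqslant\max_i\delta_i\}.
\end{equation}
This set is bounded and accumulates only at $0$, so the maximum exists.

We can now state the main result of the section.

\begin{Thm}\label{Thm:vertex}
Let $X$ be a terminal conical symplectic singularity of weight one and positive dimension.
\begin{enumerate}
\item If $(X,0)$ is smoothable, then there is a nonzero $\lambda\in\param$ such that $(X_\lambda,z)$ is smoothable for every $z\in X_\lambda$.
\item If $X$ is $\Q$-factorial, then every deformation of $(X,0)$ is nonnegative, and none is a smoothing.
\end{enumerate}
\end{Thm}

It will be proved in Section \ref{SS_rescale}.

\subsection{Normalizing the equations}
Fix a presentation of slope $\tau>0$ and put $\deg t=\tau$. All monomials of $F_i$ then have degree at least $\delta_i$. Let $\overline{F}_i\in\C[x,t]$ be the component of degree $\delta_i$. Let $\F^\gamma R$ be the image of the series all of whose monomials have degree at least $\gamma$. We write $\gr R$ for the associated graded algebra of this filtration.

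\begin{Lem}\label{Lem:gr}
We have $\gr R=\C[x,t]/(\overline{F}_1,\ldots,\overline{F}_s)$, and this is a graded deformation of $A$.
\end{Lem}
\begin{proof}
Denote the right hand side by $B$. It surjects onto $\gr R$, and $B/tB=A$. The ideal $\F^\gamma R$ lies between two powers of the maximal ideal whose exponents grow linearly in $\gamma$. Hence $\dim\gr R=\dim R=D+1$.

Choose a homogeneous prime $\p\subset B$ that contains the kernel of $B\rightarrow\gr R$ and satisfies $\dim B/\p=D+1$. Then $t\notin\p$. The algebra $B/(\p+tB)$ is a quotient of the domain $A$ and has dimension $D$, so $\p\subset tB$. It follows that $\p=t\p$, and therefore $\p=0$. Thus $B=\gr R$ is a domain in which $t\neq 0$.
\end{proof}

The proof of the next proposition follows Hironaka's idea of improving coordinates until an initial form can no longer be removed, \cite{Hi}.

\begin{Prop}\label{Prop:normalize}
If $R$ is not nonnegative, then it has a presentation of positive slope for which the graded deformation $\gr R$ is nontrivial.
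\end{Prop}
\begin{proof}
Suppose that $\gr R$ is trivial for all presentations of positive slope. We construct a presentation of slope $0$.

{\it Step 1}. Let $(\varphi,F)$ have slope $\tau>0$. We first lower the slope. A trivialization $A[t]\xrightarrow{\sim}\gr R$ sends $x_j$ to the class of $x_j+h_j$, where $h_j\in t\C[x,t]$ is homogeneous of degree $w_j$. Let $\alpha$ be the automorphism of $\C[[x,t]]$ with $\alpha(x_j)=x_j+h_j$ and $\alpha(t)=t$. It preserves degrees.

The polynomial $\alpha(f_i)-\overline{F}_i$ lies in $(\overline{F}_1,\ldots,\overline{F}_s)$ and is divisible by $t$. Since $t$ is a nonzerodivisor in $\gr R$, we get
$$\alpha(f_i)=\overline{F}_i+\sum_k c_{ik}\overline{F}_k,$$
where $c_{ik}\in t\C[x,t]$ is homogeneous of degree $\delta_i-\delta_k$. Set
$$\varphi':=\varphi\circ\alpha,\qquad F'_i:=\alpha^{-1}\Big(F_i+\sum_k c_{ik}F_k\Big).$$
This is again a presentation, and all monomials of $F'_i-f_i$ have degree strictly greater than $\delta_i$. So its slope is strictly less than $\tau$.

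{\it Step 2}. The polynomials $h_j$ and $c_{ik}$ are divisible by $t$ and have integer degrees. For each of their monomials $x^at^b$, the number $b\tau$ is therefore a positive integer, so $b\geqslant 1/\tau$. Consequently, $(\varphi',F')$ agrees with $(\varphi,F)$ modulo $t^{\lceil 1/\tau\rceil}$.

{\it Step 3}. Iterate Step 1. If slope $0$ is never reached, we get presentations with slopes $\tau_1>\tau_2>\ldots$ in the set (\ref{eq:slopes}), and so $\tau_l\rightarrow 0$. By Step 2, these presentations converge $t$-adically. The limit is a presentation because $R$ is $t$-adically complete and separated. A monomial $x^at^b$ with $|a|<\delta_i$ is absent from the $i$th equation as soon as $\tau_l<1/b$. Hence the limit has slope $0$.
\end{proof}

\subsection{Nonnegative deformations}
For an arbitrary $A$, a nonnegative deformation can be a smoothing, since an equation may acquire a linear term of high degree. Numerical information such as (\ref{eq:a_inv}) excludes this.

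\begin{Prop}\label{Prop:nonneg}
Suppose that $A$ is Gorenstein and that $\Ext^D_A(\C,A)$ lies in degree $\nu>-D$. Then a nonnegative deformation $R$ of $(X,0)$ is not a smoothing.
\end{Prop}
\begin{proof}
{\it Step 1}. Take a presentation of slope $0$. The ideal $\p:=(x_1,\ldots,x_r)R$ satisfies $R/\p=\C[[t]]$. It has height $D$ because $R$ is Cohen-Macaulay. Set $K:=\C((t))$. The completion of $R_\p$ is
$$\Lambda:=K[[x]]/(F_1,\ldots,F_s).$$
Since $t\notin\p$, it is enough to show that $\Lambda$ is not regular. Filter $\Lambda$ by the weighted order in $x$, so that $\F^1\Lambda$ is the maximal ideal. As in Lemma \ref{Lem:gr}, $\dim\gr\Lambda=D$.

{\it Step 2}. We claim that $\gr\Lambda$ is Gorenstein and has the same Hilbert series as $A$. Let $G_i\in\C[[t]][x]$ be the component of $F_i$ of degree $\delta_i$ in $x$. Set $B:=\C[[t]][x]/(G_1,\ldots,G_s)$. The graded components of $B$ are finite $\C[[t]]$-modules, $B/tB=A$, and $B[t^{-1}]$ surjects onto $\gr\Lambda$.

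Let $J\subset B$ be the $t$-torsion. The algebra $B/(J+tB)$ has the same Hilbert series as $B[t^{-1}]$, so it has dimension at least $D$. It is a quotient of the domain $A$, hence equals $A$. Thus $J\subset tB$, which gives $J=tJ$ and $J=0$. So $B$ is flat over $\C[[t]]$. As $B/tB$ is a Gorenstein domain and $\bigcap_k t^kB=0$, the algebra $B[t^{-1}]$ is a Gorenstein domain with the Hilbert series of $A$. By comparing dimensions, it coincides with $\gr\Lambda$.

The number $\nu$ is the degree of the Hilbert series as a rational function. So $\Ext^D_{\gr\Lambda}(K,\gr\Lambda)$ also lies in degree $\nu$.

{\it Step 3}. Let $\overline{P}_\bullet$ be the minimal graded free resolution of $K$ over $\gr\Lambda$. The module $\overline{P}_D$ is generated in degrees at least $D$. Since $\Lambda$ is complete, we can lift generators of the syzygies one step at a time. This gives a filtered free resolution $P_\bullet$ of $K$ over $\Lambda$ with $\gr P_\bullet=\overline{P}_\bullet$.

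Take a cocycle $\xi\in\Hom_\Lambda(P_D,\Lambda)$. If its leading term has degree less than $\nu$, then this term is a coboundary by Step 2, and we remove it by subtracting a coboundary from $\xi$. After finitely many such corrections, $\xi$ has filtration degree at least $\nu$. Then
$$\xi(P_D)\subset\F^{D+\nu}\Lambda\subset\F^1\Lambda.$$
So the map $\Ext^D_\Lambda(K,\Lambda)\rightarrow\Ext^D_\Lambda(K,K)$ is zero. For a regular local ring of dimension $D$, the Koszul complex shows that this map is nonzero. Hence $\Lambda$ is not regular.
\end{proof}

\subsection{Rescaling}\label{SS_rescale}
The last ingredient is an elementary instance of the rescaling used in the algebraic study of bubbling, compare \cite{Od}.

\begin{Lem}\label{Lem:rescale}
Let $R$ be a smoothing with a presentation of slope $1/m$, where $m\in\Z_{>0}$. Then the germ of $\Spec(\gr R/(t-1))$ at every closed point is smoothable.
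\end{Lem}
\begin{proof}
Write $R_k:=\F^{k/m}R$. This ideal is generated by the monomials $x^at^b$ with $m|a|+b\geqslant k$. Consider the finitely generated $R$-algebra
$$\B:=R[x_1/t^{mw_1},\ldots,x_r/t^{mw_r}]\subset R[t^{-1}].$$
We have increasing unions $\B=\bigcup_k t^{-k}R_k$ and $t\B=\bigcup_k t^{-k}R_{k+1}$. So $\B/t\B$ is the direct limit of the spaces $R_k/R_{k+1}$ under multiplication by $t$. This limit is $\gr R/(t-1)$.

The ring $\B[t^{-1}]=R[t^{-1}]$ is regular, and $\B$ is excellent. Therefore the completion of $\B$ at a closed point of $\Spec(\B/t\B)$ becomes regular after inverting $t$. This completion is the required smoothing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:vertex}]
Let $\dim X=2n>0$. By (\ref{eq:a_inv}), Proposition \ref{Prop:nonneg} applies with $\nu=-n$ and $D=2n$. So nonnegative deformations are not smoothings.

Let $R$ be a deformation that is not nonnegative. By Propositions \ref{Prop:normalize} and \ref{Prop:graded}, it has a presentation of slope $1/m$ such that $\gr R/(t-1)\cong\C[X_\lambda]$ with $\lambda\neq 0$. If $R$ is a smoothing, Lemma \ref{Lem:rescale} gives (1). If $X$ is $\Q$-factorial, then $\param=0$ by (P2), so no such $R$ exists. This gives (2).
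\end{proof}

\section{Nilpotent orbits}\label{S_orbits}

\subsection{Poisson deformations of $\C[\Orb]$}\label{SS_orbit_facts}
Let $G$ be a connected semisimple group with Lie algebra $\g$, and let $\Orb\subset\g^*$ be a nilpotent orbit. The normalization $X:=\Spec(\C[\Orb])$ of $\overline{\Orb}$ is a conical symplectic singularity of weight one.

Take a parabolic subgroup $P\subset G$, a Levi subalgebra $\lf$ of its Lie algebra $\p$, and a nilpotent orbit $\Orb'\subset\lf^*$. One says that $\Orb$ is {\it birationally induced} from $(\lf,\Orb')$ if the natural map $G\times^P(\overline{\Orb}{}'+\p^\perp)\rightarrow\g^*$ is birational onto $\overline{\Orb}$. An orbit is {\it birationally rigid} if this is possible only for $\lf=\g$. We use the following results from \cite{Lo}.
\begin{itemize}
\item[(L1)] $\Orb$ is birationally induced from a pair $(\lf,\Orb')$ with $\Orb'$ birationally rigid, and this pair is unique up to conjugacy, \cite[Corollary 4.6]{Lo}.
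\item[(L2)] Suppose that $X$ is terminal and set $X':=\Spec(\C[\Orb'])$. Then $\param=(\lf/[\lf,\lf])^*$, and $X_\lambda$ is the affinization of $G\times^P(\{\lambda\}\times X'\times\p^\perp)$, \cite[Proposition 4.7]{Lo}.
\item[(L3)] Let $M\subset G$ be the stabilizer of $\lambda\in(\lf/[\lf,\lf])^*$ and $\m$ its Lie algebra. The induction from $(\lf,\Orb')$ to $\m$ is birational, see the proof of \cite[Proposition 4.2]{Lo}.
\end{itemize}
Let $\Orb_M\subset\m^*$ be the orbit obtained in (L3), and set $X_M:=\Spec(\C[\Orb_M])$. The variety in (L2) is a homogeneous bundle over the affine variety $G/M$, with fiber $M\times^{M\cap P}(X'\times(\m\cap\p)^\perp)$. Here the annihilator is taken in $\m^*$. By (L3), the affinization of this fiber is $X_M$. Hence
\begin{equation}\label{eq:X_lambda}
X_\lambda\cong G\times^M X_M.
\end{equation}

\subsection{Smoothable orbit closures}

\begin{Thm}\label{Thm:orbits}
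Suppose that $X=\Spec(\C[\Orb])$ is terminal. The following conditions are equivalent.
\begin{enumerate}
\item The germ $(X,0)$ is smoothable.
\item $X$ has a symplectic resolution.
\item For some parabolic $P$, the moment map of $T^*(G/P)$ is birational onto $\overline{\Orb}$.
\end{enumerate}
\end{Thm}

The equivalence of (2) and (3) is a theorem of Fu, \cite{Fu1}. The new implication is (1)$\Rightarrow$(3). To prove it, we need to cancel smooth factors.

\begin{Lem}\label{Lem:cancel}
If $(Y\times\C^k,(y,0))$ is smoothable, then so is $(Y,y)$.
\end{Lem}
\begin{proof}
We may assume that $k=1$. Let $R$ be a smoothing and let $u\in R$ lift the coordinate on $\C$. Apply the local Bertini theorem in characteristic zero, \cite[Satz 4.1]{Fl}, to the elements $u,t$. For a general $c\in\C$, it shows that $R':=R/(u-ct)$ is regular at all primes not containing $t$. The sequence $t,u-ct$ is regular in the local ring $R$, so $t$ is a nonzerodivisor in $R'$. Finally, $R'/tR'=\widehat{\Str}_{Y,y}$.
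\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:orbits}]
The implication (3)$\Rightarrow$(2) is clear, and (2)$\Rightarrow$(1) follows from \cite[Corollary 5.6]{N4}. Assume (1). We show by induction on $\dim\g$ that the orbit $\Orb'$ in (L1) is zero, which is (3). There is nothing to prove if $\Orb=\{0\}$.

Otherwise, Theorem \ref{Thm:vertex} gives $\lambda\neq 0$ such that all germs of $X_\lambda$ are smoothable. Its stabilizer $M$ is a proper Levi subgroup. By (\ref{eq:X_lambda}) and Lemma \ref{Lem:cancel}, the germ $(X_M,0)$ is smoothable.

The locus where $X_\param\rightarrow\param$ is not smooth is closed and stable under the contracting $\C^\times$-action. By semicontinuity, $\dim X_\lambda^{sing}\leqslant\dim X^{sing}$. So, by (\ref{eq:X_lambda}), the singular locus of $X_M$ has codimension at least $4$, and $X_M$ is terminal. By (L3), the pair attached to $\Orb_M$ in (L1) is again $(\lf,\Orb')$. The induction hypothesis for $[\m,\m]$ now gives $\Orb'=\{0\}$.
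\end{proof}

\begin{Cor}
If $\Orb\neq\{0\}$ is birationally rigid, then the vertex of $\Spec(\C[\Orb])$ is not smoothable.
\end{Cor}
\begin{proof}
This variety is $\Q$-factorial and terminal by \cite[Proposition 4.5]{Lo}, so (2) of Theorem \ref{Thm:vertex} applies.
\end{proof}

\section{Failure of local triviality in weight two}\label{S_example}

\subsection{The family}
Let $u_1,u_2,v_1,v_2$ be coordinates on $\C^4$. The algebra generated by the rational functions
\begin{equation}\label{eq:Y5}
\begin{gathered}
q=u_1v_1,\qquad e=u_1v_2+u_2v_1,\qquad Q=u_2v_2,\\
b_j=\frac{u_1^{5-j}u_2^j-v_1^{5-j}v_2^j}{u_1v_2-u_2v_1},\qquad 0\leqslant j\leqslant 5,
\end{gathered}
\end{equation}
is the algebra of functions on the variety $\mathcal{Y}(5)$ of Bellamy, Bonnaf\'e, Fu, Juteau, Levy and Sommers. They proved in \cite{BBFJLS} that $X:=\mathcal{Y}(5)$ is a $4$-dimensional isolated symplectic singularity with trivial local fundamental group. In particular, $X$ is terminal. It is conical of weight $2$, with $q,e,Q$ in degree $2$ and the $b_j$ in degree $3$.

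Now regard these nine generators as independent variables, and set
$$\ell_j:=qb_{j+2}-eb_{j+1}+Qb_j,\qquad m_{ij}:=b_{i+1}b_j-b_ib_{j+1}.$$
Let $\A$ be the quotient of $\C[t,q,e,Q,b_0,\ldots,b_5]$ by the relations
\begin{equation}\label{eq:linear}
\ell_0=0,\qquad\ell_1=0,\qquad\ell_2=te^2,\qquad\ell_3=-teQ,
\end{equation}
\begin{equation}\label{eq:quadratic}
\begin{aligned}
m_{01}&=q^3+tqb_0,&m_{23}&=qQ^2-t(eb_3+Qb_2),\\
m_{02}&=q^2e+teb_0,&m_{04}&=e^3-2qeQ+teb_2,\\
m_{12}&=q^2Q+tQb_0,&m_{14}&=Q(e^2-qQ)+tQb_2,\\
m_{03}&=q(e^2-qQ)-tQb_0,\quad&m_{24}&=eQ^2,\\
m_{13}&=qeQ-teb_2,&m_{34}&=Q^3+t(eb_5+Qb_4).
\end{aligned}
\end{equation}
They are homogeneous if $\deg t=1$. We write $Y_c$ for the fiber of $\Spec(\A)$ over $t=c$.

Let $V_7\subset\mathbb{P}^8$ be the del Pezzo threefold of degree $7$. It is the blow-up of $\mathbb{P}^3$ at a point, embedded by the quadrics through this point. Let $C(V_7)\subset\C^9$ be the affine cone over it.

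\begin{Thm}\label{Thm:example}
The family above has the following properties.
\begin{enumerate}
\item $\A$ is flat over $\C[t]$, and $Y_0\cong X$.
\item $X$ is factorial, and its link has second Betti number $0$.
\item For $c\neq 0$, the germ $(Y_c,0)$ is analytically isomorphic to the vertex of $C(V_7)$. This singularity is not symplectic, and its link has second Betti number $1$.
\end{enumerate}
\end{Thm}

We prove (1) and (2) in Section \ref{SS_special}, and (3) in Section \ref{SS_general}.

\subsection{The special fiber}\label{SS_special}

\begin{Lem}\label{Lem:chart}
We have
$$\A[q^{-1}]=\C[t,q^{\pm 1},e,Q,b_0,b_1]/(qb_1^2-eb_0b_1+Qb_0^2-q^4-tq^2b_0).$$
\end{Lem}
\begin{proof}
Once $q$ is inverted, (\ref{eq:linear}) expresses $b_2,\ldots,b_5$ through $b_0,b_1$. The relation for $m_{01}$ then becomes the displayed one. We have to derive the other nine relations in (\ref{eq:quadratic}). We use the polynomial identity
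$$qm_{i,j+2}-em_{i,j+1}+Qm_{ij}=b_{i+1}\ell_j-b_i\ell_{j+1}$$
and three consequences of (\ref{eq:linear}):
\begin{gather*}
eb_1-Qb_0=qb_2,\qquad e^2b_2-Q^2b_0=q(eb_3+Qb_2),\\
e^2b_4-Q^2b_2=q(eb_5+Qb_4).
\end{gather*}
These express the vanishing of $\ell_0$, $Q\ell_0+e\ell_1$ and $Q\ell_2+e\ell_3$. We obtain, one after another,
\begin{align*}
qm_{02}&=em_{01}=q(q^2e+teb_0),\\
qm_{12}&=Qm_{01}=q(q^2Q+tQb_0),\\
qm_{03}&=em_{02}-Qm_{01}-te^2b_0=q(qe^2-q^2Q-tQb_0),\\
qm_{13}&=em_{12}-te^2b_1=q(qeQ-teb_2),\\
qm_{23}&=Qm_{12}-te^2b_2=q(qQ^2-teb_3-tQb_2),\\
qm_{04}&=em_{03}-Qm_{02}+te^2b_1+teQb_0=q(e^3-2qeQ+teb_2),\\
qm_{14}&=em_{13}-Qm_{12}+te^2b_2+teQb_1=q(e^2Q-qQ^2+tQb_2),\\
qm_{24}&=em_{23}+te^2b_3+teQb_2=qeQ^2,\\
qm_{34}&=Qm_{23}+te^2b_4+teQb_3=q(Q^3+teb_5+tQb_4).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of (1) of Theorem \ref{Thm:example}]
Set $B:=\C[t,q,e,Q]$ and filter the $B$-algebra $\A$ by the degree in $b_0,\ldots,b_5$. In the associated graded algebra all $\ell_j$ and $m_{ij}$ vanish. The $m_{ij}$ define the rational normal quintic. So the class of a monomial $b_{j_1}\cdots b_{j_k}$ depends only on $k$ and $j=j_1+\ldots+j_k$. For a fixed $k\geqslant 1$, denote this class by $\beta_j$. Then $\gr_k\A$ is a quotient of the $B$-module $M_k$ with generators $\beta_0,\ldots,\beta_{5k}$ and relations
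$$q\beta_{j+2}-e\beta_{j+1}+Q\beta_j=0,\qquad 0\leqslant j\leqslant 5k-2.$$
The matrix of these relations has rank $5k-1$ wherever $(q,e,Q)\neq 0$. So $M_k$ has projective dimension at most $1$ and is locally free of rank $2$ outside of a subset of codimension $3$. It is therefore torsion-free.

By Lemma \ref{Lem:chart}, $\gr_0\A=B$, and $\gr_k\A$ has rank $2$ for $k\geqslant 1$. Hence $\gr_k\A=M_k$. So $\A$ is torsion-free over $B$, and in particular flat over $\C[t]$.

The same argument works with $t$ specialized to any $c\in\C$. It shows that $\C[Y_c]$ embeds into $\C[Y_c][q^{-1}]$, which is a $4$-dimensional domain by Lemma \ref{Lem:chart}. The functions (\ref{eq:Y5}) satisfy $\ell_j=0$ and $m_{01}=q^3$. By the proof of Lemma \ref{Lem:chart}, they satisfy all relations with $t=0$. We get a surjection $\C[Y_0]\rightarrow\C[X]$ of $4$-dimensional domains, which must be an isomorphism.
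\end{proof}

\begin{proof}[Proof of (2) of Theorem \ref{Thm:example}]
Set $A:=\C[X]$. By Lemma \ref{Lem:chart}, $A[(qb_0)^{-1}]=\C[q^{\pm 1},b_0^{\pm 1},e,b_1]$. Also
$$A[q^{-1}]/(b_0)=\C[q^{\pm 1},e,Q,b_1]/(b_1^2-q^3)$$
is a domain. By Nagata's criterion, $A[q^{-1}]$ is factorial. It remains to see that the divisor of $q$ is prime.

The locus $q=Q=0$ has dimension $2$. Indeed, for $e\neq 0$ it is given by $b_1=\ldots=b_4=0$ and $b_0b_5=-e^3$, while for $e=0$ it is the cone over the rational normal quintic. So we may invert $Q$. For $t=0$ the relations are invariant under $q\leftrightarrow Q$, $b_j\leftrightarrow b_{5-j}$. Thus Lemma \ref{Lem:chart} gives
$$A[Q^{-1}]/(q)=\C[Q^{\pm 1},e,b_4,b_5]/(Qb_4^2-eb_4b_5-Q^4),$$
which is a domain. So $X$ is factorial. By (P2), $H^2(X\setminus\{0\},\C)=0$.
\end{proof}

\subsection{The general fiber}\label{SS_general}

\begin{proof}[Proof of (3) of Theorem \ref{Thm:example}]
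By homogeneity we may take $c=1$. Then all fourteen relations vanish to order $2$ at the origin. Their quadratic parts are obtained by deleting the cubic terms in $q,e,Q$ from (\ref{eq:quadratic}), and they are linearly independent.

Let $x,y,z,w$ be coordinates on $\C^4$, and put
\begin{gather*}
b_0=x^2,\quad b_1=xy,\quad b_2=xz,\quad b_3=xw,\quad b_4=z^2,\quad b_5=zw,\\
q=y^2-xz,\qquad e=yz-xw,\qquad Q=z^2-yw.
\end{gather*}
These form a basis of the quadrics through $[0:0:0:1]$, so they parametrize a dense subset of $C(V_7)$. Direct substitution shows that they satisfy the fourteen quadratic equations. For example,
$$\ell_2=(y^2-xz)z^2-(yz-xw)xw+(z^2-yw)xz=(yz-xw)^2=e^2.$$

The ideal of $V_7$ is generated by quadrics, as for every del Pezzo manifold of degree at least $4$, see \cite{Fj}. Products of two of our nine quadrics span the quartics of degree at most $2$ in $w$, a space of dimension $31$. So the ideal is generated by $45-31=14$ quadrics, and our equations generate it. Therefore the tangent cone of $Y_1$ at $0$ is a closed subscheme of $C(V_7)$. Both have dimension $4$ and $C(V_7)$ is integral, so they coincide.

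The vertex of $C(V_7)$ is an isolated Gorenstein toric singularity of dimension $4$. Such singularities are rigid, \cite{Al}. So the deformation of $(Y_1,0)$ to its tangent cone is analytically trivial, which gives the required isomorphism of germs.

The link of $C(V_7)$ is a circle bundle over $V_7$ with nonzero rational Euler class. Since $b_1(V_7)=0$ and $b_2(V_7)=2$, its second Betti number is $1$. Finally, by the main theorem of \cite{Be}, an isolated symplectic singularity with smooth projectivized tangent cone is the closure of the minimal nilpotent orbit in a simple Lie algebra. Its embedding dimension is the dimension of that Lie algebra. No simple Lie algebra has dimension $9$, so $C(V_7)$ is not symplectic.
\end{proof}

\begin{Rem}
For $X=\mathcal{Y}(5)$ we have $\param=0$, so $T^1_k=0$ for $k\leqslant -2$ by Theorem \ref{Thm:T1}. Since $\A$ is nontrivial, (D) shows that $T^1_{-1}\neq 0$. The algebra $\C[Y_1]$ is a filtered deformation of $\C[X]$ that is not a filtered Poisson deformation. Thus the weight one assumption in Corollary \ref{Cor:filtered} cannot be removed.
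\end{Rem}

\end{document}
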